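# A Short Proof of the Diversity Formula for MMSE MIMO Receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diversity of the linear MMSE receiver in quasi-static Rayleigh fading is a staircase function of the rate, given by a theorem of Mehana and Nosratinia. Existing proofs integrate the joint density of the Wishart eigenvalues and then control the eigenvectors. We give a proof that does neither. Nulling all but $m$ of the transmitted streams leaves a smaller Rayleigh channel, and the outage probability is, up to constant factors, the probability that this channel fades completely. One argument covers all numbers of transmit and receive antennas. Fano's inequality and a comparison of volumes then transfer the result to the error probability. We also show that the formula cannot be extended to the rates at which it jumps, or to codes of fixed length.

## I. Introduction

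The minimum mean square error (MMSE) equalizer is a common low-cost substitute for maximum likelihood detection in MIMO links. When the data are encoded jointly across the antennas, the high-SNR slope of its error curve depends on the rate, even though every fixed rate has multiplexing gain zero.

Consider $M$ transmit antennas, $N$ receive antennas and a rate of $R>0$ bps/Hz, and put
$$\tau=M2^{-R/M}\in(0,M),\qquad d_m=m\,(N-M+m)^+ .$$
The main theorem of Mehana and Nosratinia [1, Theorem 2] states that the outage and error probabilities both have diversity
$$d=s^2+|N-M|\,s,\qquad s=\big\lceil(\tau-(M-N)^+)^+\big\rceil. \tag{1}$$
Here $s=\lceil\tau\rceil$ if $N\ge M$, and $s=(N-M+\lceil\tau\rceil)^+$ otherwise. In both cases $d=d_{\lceil\tau\rceil}$.

Why is the answer a product of two integers? If the receiver nulls $M-m$ streams, the other $m$ streams see a Rayleigh channel with $(N-M+m)^+$ outputs, hence with $d_m$ coefficients. Take $m=\lceil\tau\rceil$. We show that outage forces one of these reduced channels to have energy $O(1/\rho)$, where $\rho$ is the SNR. Conversely, after a fixed rotation of the antennas, such a fade causes outage with probability bounded away from zero. The only distribution we need to evaluate is that of a sum of $d_m$ exponential variables.

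The statement in [1] needs two qualifications, and the Appendix proves that both are necessary.

- Call $R$ a *transition rate* if (1) jumps there, that is, if $\tau$ is an integer with $\tau\ge M-N$. At these finitely many rates the proof in [1] only places the diversity between the two adjacent steps. We obtain the same bounds, and show that (1) is false at every such rate.
- The error analysis in [1] allows any block length. In general the length must grow with $\rho$. We show that a length of order $\log\rho$ suffices.

The dependence of the diversity on the rate was studied by Hedayat and Nosratinia [2]. Kumar, Caire and Moustakas [3] obtained the exponent $m(N-M+m)$ by an approximate analysis. The work closest to ours is that of Dupuy and Loubaton [4], who gave a rigorous proof of the outage part for $N\ge M$, away from the transition rates. Their proof uses two estimates of integrals of the Wishart eigenvalue density, the independence of eigenvalues and eigenvectors, and an angular parametrization of Haar measure. Section III replaces these with an inequality for principal minors and one test vector.

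Several of our ingredients come from earlier work. The passage from outage to a trace appears in [1], [3], [4], and a unitary matrix with entries of equal modulus is used in [4]. Group nulling is due to Tarokh et al. [5]. The single-stream case of the independence in Lemma 1 underlies the SINR decomposition of Jiang, Varanasi and Li [6]. Nguyen [7] bounds the probability of several small singular values through the distances of several columns from the span of the others, which is also the geometry behind Lemma 2. The use of Fano's inequality follows [1] and Zheng and Tse [8], and drawing codewords from a ball is Shannon's argument [9].

Section II sets up the model. Section III bounds the outage probability. Section IV treats the error probability and concludes with the theorem.

## II. Linear Receivers

The channel is
$$y=\sqrt\rho\,Hx+n,$$
where $H\in\mathbb C^{N\times M}$ and $n\in\mathbb C^N$ have independent $\mathcal{CN}(0,1)$ entries, and $\rho\ge1$ is the SNR per stream. The matrix $H$ is constant over a codeword and is known only to the receiver.

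We write $^*$ for the conjugate transpose and $\|\cdot\|$ for the Euclidean or Frobenius norm. Logarithms are to base 2. The letters $c,C$ denote positive constants that depend only on $M,N,R$ and may change from line to line.

### A. MMSE Equalizer

Let
$$E=(I+\rho H^*H)^{-1},$$
whose eigenvalues lie in $(0,1]$. Given $H$, the equalizer output is
$$\hat x=\sqrt\rho\,EH^*y=(I-E)x+w,\qquad w\sim\mathcal{CN}(0,E-E^2). \tag{2}$$
For $x\sim\mathcal{CN}(0,I)$ the error $x-\hat x$ is $\mathcal{CN}(0,E)$, and stream $k$ has SINR $\gamma_k=1/E_{kk}-1$. As in [1], the rate supported under joint spatial encoding is $\mathcal I=\sum_k\log(1+\gamma_k)$, so that
$$P_{\rm out}(R)=\mathbb P(\mathcal I<R)=\mathbb P\Big(\prod_{k=1}^M E_{kk}>(\tau/M)^M\Big). \tag{3}$$

### B. Group Nulling

Throughout, $m\in\{1,\dots,M\}$. For a set $S$ of $m$ streams, let $B$ consist of the columns of $H$ indexed by $S$, and let $A$ consist of the other columns. With $A^\dagger$ the pseudoinverse, $P=I-AA^\dagger$ projects onto the orthogonal complement of the range of $A$. Thus
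$$B=AZ_S+G_S,\qquad Z_S=A^\dagger B,\qquad G_S=PB .$$
The matrix $G_S$ is the channel that remains when the streams outside $S$ are nulled. If $m=M$, then $A$ and $Z_S$ are empty and $G_S=H$.

**Lemma 1.** *The variable $\|G_S\|^2$ is independent of $Z_S$. For every $t>0$ we have $\mathbb P(\|Z_S\|\le t)>0$ and*
$$e^{-t}\,\frac{t^{d_m}}{d_m!}\le\mathbb P\big(\|G_S\|^2\le t\big)\le\frac{t^{d_m}}{d_m!}. \tag{4}$$

*Proof.* Condition on $A$. Almost surely $P$ has rank $(N-M+m)^+$, so $\|PB\|^2$ is a sum of $d_m$ independent unit exponentials. It is independent of $(I-P)B$, and hence of $Z_S=A^\dagger(I-P)B$. Since its law does not depend on $A$, the independence also holds unconditionally.

Given $A$, the matrix $Z_S$ is centered Gaussian, so it lies in any ball about the origin with positive probability. Finally, (4) is trivial if $d_m=0$. Otherwise it follows by integrating the density $z^{d_m-1}e^{-z}/(d_m-1)!$ over $[0,t]$, where $e^{-t}\le e^{-z}\le1$. ∎

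## III. Outage Analysis

### A. Outage Upper Bound

**Lemma 2.** *If $\tau>m-1$, then $P_{\rm out}(R)\le C\rho^{-d_m}$.*

*Proof.* For $e_1,\dots,e_M\in[0,1]$,
$$\sum_i e_i-(m-1)\le\sum_{|S|=m}\ \prod_{i\in S}e_i. \tag{5}$$
Both sides are affine in each variable, so it suffices to check this when $j$ of the variables equal one and the rest equal zero. It then reads $j-m+1\le\binom jm$, which is true.

Apply (5) to the eigenvalues of $E$. Their $m$th elementary symmetric function is the sum of the $m\times m$ principal minors of $E$. In outage, (3) and the arithmetic–geometric mean inequality give $\operatorname{tr}E>\tau$, and therefore
$$\tau-m+1<\sum_{|S|=m}\det E_{SS}. \tag{6}$$

The positive definite matrix $(I+\rho AA^*)^{-1}$ acts as the identity on the range of $P$, so $(I+\rho AA^*)^{-1}\succeq P$. The Schur complement formula now gives
$$(E_{SS})^{-1}=I+\rho B^*(I+\rho AA^*)^{-1}B\succeq I+\rho\,G_S^*G_S .$$
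Since $\det(I+Q)\ge1+\operatorname{tr}Q$ for $Q\succeq0$, it follows that
$$\det E_{SS}\le\frac1{1+\rho\|G_S\|^2}. \tag{7}$$

By (6) and (7), outage implies $\rho\|G_S\|^2<\binom Mm/(\tau-m+1)$ for some $S$. The union bound and (4) complete the proof. ∎

### B. Outage Lower Bound

A fade of $G_S$ can erase $m$ streams. The discrete Fourier transform spreads this loss evenly over all $M$ streams without changing the law of the channel.

**Lemma 3.** *If $\tau<m$, then $P_{\rm out}(R)\ge c\rho^{-d_m}$.*

*Proof.* Take $S=\{1,\dots,m\}$, so that $H=[B\ \ A]$, and drop the subscript $S$. Let $\eta=(m-\tau)/(4M)\in(0,1)$. By Lemma 1, the event
$$\|Z\|\le\eta,\qquad\rho\|G\|^2\le\eta \tag{8}$$
has probability at least $c\rho^{-d_m}$.

Let $F$ be the unitary $M\times M$ DFT matrix. The channel $HF$ has the same law as $H$, and its error covariance is $F^*EF$. By (3), it suffices to show that (8) implies $f^*Ef>\tau/M$ for every column $f$ of $F$.

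Write $f=(u,u')$ with $u\in\mathbb C^m$, so that $\|u\|^2=m/M$ and $\|u'\|\le1$. The vector $v=(u,-Zu)$ satisfies $Hv=Gu$. Expanding $\|E^{1/2}f-E^{-1/2}v\|^2\ge0$ gives
$$
\begin{aligned}
f^*Ef&\ge2\operatorname{Re}(f^*v)-\|v\|^2-\rho\|Hv\|^2\\
&=\|u\|^2-2\operatorname{Re}\big((u')^*Zu\big)-\|Zu\|^2-\rho\|Gu\|^2\\
&\ge\frac mM-2\eta-\eta^2-\eta\;>\;\frac mM-4\eta=\frac\tau M .\qquad\blacksquare
\end{aligned}
$$

Lemmas 2 and 3 settle the outage part of the theorem.

## IV. PEP Analysis

The quantity bounded in the pairwise error probability (PEP) analysis of [1] is the codeword error probability, which we now define precisely. A code of rate $R$ and length $l$ consists of $K=\lceil2^{Rl}\rceil$ equiprobable matrices $X\in\mathbb C^{M\times l}$ whose rows satisfy $\|X_k\|^2\le l$. The code may depend on $\rho$ but not on $H$.

A converse must restrict how the equalizer output is used, because (2) is a sufficient statistic for $x$. The assumption in [1, Section III] is that the equalized streams are decoupled, so that they carry at most $\mathcal I$ bits per channel use (see also [3]). Explicitly, they are treated as parallel Gaussian channels with SNRs $\gamma_k$:
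$$\hat x_k=(1-E_{kk})x_k+w_k,\qquad w_k\sim\mathcal{CN}(0,E_{kk}-E_{kk}^2)\ \text{ independent}. \tag{9}$$
Let $P_{\rm err}(R,l)$ be the infimum, over codes and decoders for (9), of the error probability averaged over $H$. Only the converse relies on decoupling. We prove achievability both for (9) and for the actual output (2), with its residual interference and correlated noise.

### A. Diversity Upper Bound

**Lemma 4.** *If $\tau<m$, then $P_{\rm err}(R,l)\ge c\rho^{-d_m}$ for every $l\ge1$.*

*Proof.* Choose $R'\in(0,R)$ with $M2^{-R'/M}<m$. Fix a code, a decoder and a channel with $\mathcal I<R'$, and let $p$ be the conditional error probability. The mutual information between the message and the output is at most $l\mathcal I\le(R'/R)\log K$. With $h$ the binary entropy, Fano's inequality gives
$$(1-R'/R)\log K\le h(p)+p\log K .$$
Since $K\ge2$, we get $h(p)+p\ge1-R'/R$. The left side tends to zero with $p$, so $p\ge c$, uniformly in $l$. Hence $P_{\rm err}(R,l)\ge cP_{\rm out}(R')$, and Lemma 3 applies. ∎

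### B. Diversity Lower Bound

**Lemma 5.** *If $\tau>m-1$, then for each of the channels (2) and (9) and every $l\ge1$, some code of rate $R$ and length $l$ has error probability at most $C\rho^{-d_m}+C2^{-cl}$. Its decoder uses only the equalizer output and the SINRs.*

*Proof.* Choose $R'>R$ with $M2^{-R'/M}>m-1$, and then $\beta>1$ with $\theta=\beta^M2^{R-R'}<1$. Draw all rows of all codewords independently and uniformly from the ball of radius $\sqrt l$ in $\mathbb C^l$. Given the output block $\hat X$, the decoder accepts a codeword $X$ if
$$\|X_k-\hat X_k\|^2\le\beta lE_{kk}\qquad\text{for all }k .$$
It succeeds if it accepts the transmitted codeword and no other. Fix $H$.

A wrong codeword is independent of $\hat X$. Comparing the volumes of balls in $\mathbb C^l$, we see that it is accepted with probability at most
$$\prod_k(\beta E_{kk})^l=\beta^{Ml}2^{-l\mathcal I}.$$
There are fewer than $2^{Rl}$ wrong codewords. When $\mathcal I\ge R'$, these pairwise error probabilities therefore sum to at most $\theta^l$.

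Suppose for a moment that the transmitted codeword has independent $\mathcal{CN}(0,1)$ entries. In both (2) and (9), the row $X_k-\hat X_k$ then has independent $\mathcal{CN}(0,E_{kk})$ entries. By the Chernoff bound and a union bound over $k$, the codeword is rejected with probability at most $M(\beta e^{1-\beta})^l$. The actual density of a row is $l!/(\pi l)^l$ on the ball, where the Gaussian density is at least $(\pi e)^{-l}$. The ratio of the two is at most $l!\,e^l/l^l\le e\sqrt l$ for each of the $M$ rows.

The error probability, averaged over $H$ and the code, is thus at most
$$P_{\rm out}(R')+\theta^l+M(e\sqrt l)^M(\beta e^{1-\beta})^l .$$
Lemma 2 bounds the first term. The others decay exponentially in $l$, since $\theta<1$ and $\beta e^{1-\beta}<1$. Some code does at least as well as the average. ∎

Taking $m=\lceil\tau\rceil$ in Lemmas 2 and 5, and $m=\lfloor\tau\rfloor+1$ in Lemmas 3 and 4, proves the main result.

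**Theorem 1.** *Let $M,N\ge1$ and $R>0$. There are constants $c,C,L>0$ such that, for all $\rho\ge1$ and all block lengths $l\ge L\log\rho$, both $P_{\rm out}(R)$ and $P_{\rm err}(R,l)$ lie between*
$$c\,\rho^{-d_{\lfloor\tau\rfloor+1}}\qquad\text{and}\qquad C\,\rho^{-d_{\lceil\tau\rceil}} .$$
*Unless $R$ is a transition rate, the two exponents coincide. The outage and error probabilities then agree up to constant factors, and their common diversity is given by (1).*

## V. Conclusion

Between transition rates, the MMSE receiver has the full diversity of the channel that remains when all but $\lceil M2^{-R/M}\rceil$ streams are nulled. This observation proves the flat-fading theorem of [1] without any eigenvalue or eigenvector distribution, and it sharpens exponential equality to equality up to constants. At the transition rates, Theorem 1 bounds the diversity from both sides, but we have not determined its value in general.

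## Appendix

This appendix justifies the two qualifications made in the Introduction. The proof of Theorem 1 does not use it.

Let $\lambda_1\le\dots\le\lambda_M$ be the eigenvalues of $H^*H$, and let $e_j=1/(1+\rho\lambda_j)$. If $\lambda_j\le t\le1$, then at SNR $1/t$ the $j\times j$ principal minors of $E$ sum to at least $e_1\cdots e_j\ge2^{-j}$. Hence (7) and (4) give
$$\mathbb P(\lambda_j\le t)\le Ct^{d_j}. \tag{10}$$

### A. Transition Rates

Let $\tau=m\ge M-N$ be an integer. We show that the outage exponent is strictly larger than the value $d_m$ given by (1). Fix $\epsilon>0$ with $(1-\epsilon)d_{m+1}>d_m$, and put $\delta=\rho^{-\epsilon}$. By (10), $\mathbb P(e_{m+1}>\delta)\le C\rho^{-(1-\epsilon)d_{m+1}}$. It remains to consider outage with $e_{m+1}\le\delta$.

Suppose $d_m>0$. Outage gives $m<\operatorname{tr}E\le m-1+e_m+M\delta$, so $\lambda_m\le2M\delta/\rho$ for large $\rho$. By (10), this has probability at most $C\rho^{-(1+\epsilon)d_m}$.

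Suppose $d_m=0$, so that $m=M-N$. The projector $\Pi$ onto the kernel of $H$ has rank $m$ almost surely, and $E_{kk}\le\Pi_{kk}+\delta$. In outage, the arithmetic–geometric mean inequality gives
$$\Big(\frac mM\Big)^M-C\delta<\prod_k\Pi_{kk}\le g(\Pi_{11}),\qquad g(t)=t\Big(\frac{m-t}{M-1}\Big)^{M-1}.$$
On $[0,1]$, the function $g$ attains its maximum $(m/M)^M$ only at $t=m/M$, where $g''<0$. Thus $|\Pi_{11}-m/M|\le C\sqrt\delta$. The kernel is uniformly distributed, so $\Pi_{11}$ has the $\mathrm{Beta}(m,N)$ density, which is bounded. The probability is therefore at most $C\rho^{-\epsilon/2}$. In both cases (1) fails.

The adjacent value $d_{m+1}$ need not be correct either. For $M=2$, $N=1$ and $R=2$ we have $d_1=0$ and $d_2=2$. Put $T=|h_1|^2+|h_2|^2$ and $U=(|h_1|^2-|h_2|^2)/T$. The outage event (3) becomes $(\rho TU)^2<3+2\rho T$. Since $U$ is uniform on $[-1,1]$ and independent of $T$, dominated convergence gives
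$$P_{\rm out}=\mathbb E\min\Big\{1,\frac{\sqrt{3+2\rho T}}{\rho T}\Big\}\sim\sqrt{\frac{\pi}{2\rho}} .$$
The diversity is $1/2$.

### B. Fixed Block Length

The proof of Lemma 3, with $m=1$ and $\tau=1/2$, shows that with probability at least $c\rho^{-d_1}$ all the SINRs are below $2M$. On this event any two codewords in (9) are at squared distance at most $8M^2l$ once the noise is normalized. For fixed $l$, the conditional error probability is then bounded away from zero. So the diversity is at most $d_1$, which is smaller than (1) whenever $\tau>\max(1,M-N)$.

For $N\ge M$, the same limit holds for minimum-distance detection of a fixed codebook at the actual output (2). The test vector of Lemma 3 gives $\lambda_1\le\|G_{\{1\}}\|^2$. Hence (4) and (10) give $\mathbb P(a\le\rho\lambda_1\le1)\ge c\rho^{-d_1}$ for a small constant $a>0$. On this event $\operatorname{tr}(E-E^2)\ge a/4$.

By unitary invariance, any fixed unit vector $f$ therefore satisfies $f^*(E-E^2)f\ge a/(4M)$ with probability at least $c\rho^{-d_1}/M$. Take $f$ along a nonzero column of the difference of two codewords. The noise in their pairwise test then has variance bounded below, while the signal terms are bounded. Their PEP is thus at least a constant multiple of $\rho^{-d_1}$.
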